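# Smoothability of algebras with Hilbert function (1, n, r), and Shafarevich's gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abdallah, Emsalem and Iarrobino prove that local algebras with Hilbert function $(1,3,3)$ or $(1,n,2)$ are smoothable. We determine all pairs $(n,r)$ for which every local algebra with Hilbert function $(1,n,r)$ is smoothable. For $n\ge17$ we also prove that these algebras form a generically smooth component of the Hilbert scheme whenever $3\le r\le (n^2-13)/3$. This reduces Shafarevich's gap from about $n^2/6$ values of $r$ to at most four.

## 1. Known and new results

Let $\Bbbk$ be algebraically closed of characteristic zero. Let $V$ have dimension $n$, and let $S=\operatorname{Sym}V$, with homogeneous maximal ideal $\mathfrak m$. Put $q=\binom{n+1}2-r$. The local algebras with Hilbert function $(1,n,r)$ are the algebras
$$A_Q=S/((Q)+\mathfrak m^3),\qquad Q\in\operatorname{Gr}(q,S^2V).$$
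Their translates form a closed irreducible subset $\mathcal V_{n,r}\subset\operatorname{Hilb}^{1+n+r}(\mathbb A^n)$ of dimension $n+qr$. We call $\mathcal V_{n,r}$ *smoothable* if all these algebras are smoothable, that is, if it lies in the closure of the locus of reduced schemes.

The main theorem on algebras in [AEI, Theorem 3 = Theorem 7.1] says that $\mathcal V_{3,3}$ and $\mathcal V_{n,2}$ are smoothable. The best further results known to me are the following.

* $\mathcal V_{n,r}$ is smoothable for $r\le2$ [CEVV, Propositions 4.9, 4.10], while $\mathcal V_{4,3}$ is not [IE].
* Shafarevich [S] proved that $\mathcal V_{n,r}$ is a generically smooth irreducible component for
$$3\le r\le \tfrac{(n-1)(n-2)}6+2,\qquad (n,r)\ne(5,4).\tag{1}$$
See [GKS] for this formulation. He also showed that it is not a component for $r>(n^2-1)/3$.
* Anan'in and Mavlyutov obtained a component for $r=(5n^2-8n)/16$ when $4\mid n$, and conditional results for other $r$. These are reported in [M], where Shafarevich's conclusion is expected to hold for all $3\le r<(n^2-1)/3$.
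* Further individual components with $n\le 6$ appear in [GGGL]. Building on [GKS, GGGL], Zhao [Z] settled $n=5$ by computer: $\mathcal V_{5,r}$ is smoothable exactly when $r\neq3,5$.

Deciding, above the range (1), when $\mathcal V_{n,r}$ is smoothable or is a component is the problem of *Shafarevich's gap* [J, Problem XVI]. We solve the smoothability question completely.

**Theorem A.** *Let $1\le r\le\binom{n+1}2$. Every local algebra with Hilbert function $(1,n,r)$ is smoothable if and only if*
$$r\le2,\qquad\text{or}\qquad r\ge\binom n2-2,\qquad\text{or}\qquad (n,r)\in\{(5,4),(5,6),(5,7)\}.$$

The main new assertion is smoothability for $r\ge\binom n2-2$, that is, for $q\le n+2$ quadrics, in every embedding dimension. Nets of conics are the case $n=q=3$.

For the component question, write $n=3m+2s$ with $s\in\{0,1,2\}$, and put
$$\rho(n)=\frac{n^2-s^2}{3}-3\ \ge\ \frac{n^2-13}3 .$$

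**Theorem B.** *Let $n=15$ or $n\ge17$. For every $3\le r\le\rho(n)$, the locus $\mathcal V_{n,r}$ is a generically smooth irreducible component of the Hilbert scheme.*

**Corollary C.** *If $n\ge6$ and $(n^2-1)/3<r\le\binom n2-3$, then $\mathcal V_{n,r}$ is neither smoothable nor a component.*

The problem preceding Problem XVI in [J] asks whether one of these two alternatives always holds for very compressed loci, which include the $\mathcal V_{n,r}$. Corollary C, which needs only Shafarevich's result and a dimension count, answers this negatively. Its first instance is $(1,6,12)$.

For $n=15$ and $n\ge17$ the picture is now as follows.

| Range of $r$ | $\mathcal V_{n,r}$ |
|---|---|
| $r\le2$ | smoothable |
| $3\le r\le\rho(n)$ | generically smooth component |
| $\rho(n)<r\le(n^2-1)/3$ | not smoothable |
| $(n^2-1)/3<r\le\binom n2-3$ | not smoothable, not a component |
| $r\ge\binom n2-2$ | smoothable |

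We do not decide whether the $s+2\le4$ values in the middle row give components.

The passage to leading forms in §2.1 follows Erman–Velasco [EV]. The induction on hyperplanes is in the spirit of Hirschowitz's Horace method. Theorem B uses the small tangent space method of [IE, S]. None of the new proofs uses a computer. Throughout, "semicontinuity" refers to the dimension of the kernel of a map of vector bundles.

## 2. Smoothability

### 2.1. A criterion

Let $\dim U=n+1$. A *configuration* is a finite set $Z\subset U$ of vectors imposing independent conditions on quadratic forms. Let $Q_Z$ be the space of quadrics vanishing on $Z$. For $p\in Z$, let $G_p(Z)\subset Q_Z$ consist of those singular at $p$. Call $Z$ **free** if
$$\sum_{p\in Z}g_p\otimes p=0,\quad g_p\in G_p(Z)\qquad\Longrightarrow\qquad\text{all }g_p=0 .$$
By semicontinuity, freeness is an open condition.

**Proposition 2.1.** *Suppose there is a free configuration of $1+n+r$ vectors, where $r\ge 0$. Then for any hyperplane $\Pi\subset U$, the rule $Z\mapsto Q_Z|_\Pi$ defines a dominant rational map to $\operatorname{Gr}(q,S^2\Pi^*)$. Moreover, $\mathcal V_{n,r}$ is smoothable.*

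*Proof.* Work in $\mathbb A^n=\mathbb P(U)\setminus\mathbb P(\Pi)$. Let $X$ be the variety of pairs $(Z,f)$, where $Z\subset \mathbb A^n$ is an ordered configuration and $f$ is a $q$-tuple of polynomials of degree $\le2$ vanishing on $Z$. It is a vector bundle over the space of configurations, so it is smooth and irreducible. Let $\lambda:X\to(S^2\Pi^*)^q$ take the quadratic parts of $f$.

Choose $Z$ free and $f$ a basis of $Q_Z$. A tangent vector at $(Z,f)$ is a collection $((\dot p)_{p\in Z},\dot f)$ with
$$\dot f(p)+df_p(\dot p)=0\qquad(p\in Z).$$
The annihilator of the image of $df_p$ in $(\Bbbk^q)^*=Q_Z$ is $G_p(Z)$. Hence $\dot f$ comes from a tangent vector exactly when it evaluates to zero in $\bigoplus_pG_p(Z)^*$.

Freeness says, after transposing, that $q$-tuples of polynomials of degree $\le1$ surject onto this direct sum. So the quadratic part of $\dot f$ can be prescribed arbitrarily. Thus $d\lambda$ is surjective and $\lambda$ is dominant.

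A general $Q$ is therefore $Q_Z|_\Pi$ for some $Z$. The flat limit of $tZ$ as $t\to0$ is defined by the leading forms of the ideal of $Z$. These include $Q$. They include $\mathfrak m^3$, because every function on $Z$ is given by a polynomial of degree $\le2$. Comparing lengths, the limit is $\operatorname{Spec}A_Q$. Since smoothability is a closed condition, every $A_Q$ is smoothable. ∎

If $q\le n$, a general $Z$ is free. Indeed, the quadrics singular at $p$ form a space of dimension $\binom{n+1}2$. There are $n+r\ge\binom{n+1}2$ other general points, so $G_p(Z)=0$. It remains to treat $q=n+1$ and $q=n+2$.

### 2.2. Quadrics and a simplex

Let $Y=\{p_0,\dots,p_d\}$ be a basis of a vector space, with dual coordinates $y_0,\dots,y_d$, and let $\Pi=\{\sum y_i=0\}$. Every quadric $g$ on $\Pi$ has a unique extension vanishing on $Y$. That extension is singular at $p\in Y$ if and only if
$$g(p'-p)=0\quad\text{for all }p'\in Y.\tag{2}$$
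For a $(d+1)$-dimensional space $R$ of quadrics on $\Pi$, let $R_p\subset R$ be defined by (2). Call $R$ **$Y$-regular** if the sum $\sum_{p\in Y}R_p$ is direct. This is an open condition on $R$.

**Lemma 2.2.** *(a) If $d\ge2$, a $Y$-regular space exists. (b) If $d\ge4$, there is a $Y$-regular space vanishing on a basis of $\Pi$.*

*Proof.* It suffices to find quadrics $g_0,\dots,g_d$ vanishing on $Y$, with $g_j$ singular at $p_j$, such that for each $i$ the differentials of the $g_j$, $j\ne i$, are independent at $p_i$. Their restrictions to $\Pi$ then span a $(d+1)$-dimensional space $R$ with $R_{p_i}=\langle g_i\rangle$.

Let $B$ be empty in case (a), and a set of $d$ general vectors in case (b) with $d\ge5$. In the latter case we may rescale $Y$ so that $B$ spans $\Pi$. Let $T_j$ be the space of quadrics vanishing on $Y\cup B$ and singular at $p_j$. Since $|B|\le\binom{d-1}2$,
$$\dim T_j=\binom d2-|B|,\qquad \dim (T_i\cap T_j)=\binom{d-1}2-|B|\quad(i\neq j).$$
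The difference is $d-1$. So the partial derivatives $\partial g_j/\partial y_l(p_i)$, $l\ne i,j$, can be prescribed arbitrarily for $g_j\in T_j$. For general $g_j\in T_j$, the matrix $(\partial g_j/\partial y_l(p_i))_{j,l\ne i}$ is thus a general $d\times d$ matrix with zero diagonal. Such a matrix is invertible.

For (b) with $d=4$, take indices modulo $5$ and put
$$g_j=y_{j+1}y_{j-1}-y_{j+2}y_{j-2}.$$
These vanish on the basis $(1,\omega,\dots,\omega^4)$ of $\Pi$, where $\omega$ runs over the primitive fifth roots of unity. The differentials of $g_1,\dots,g_4$ at $p_0$ are $dy_2,-dy_4,-dy_1,dy_3$. Cyclic symmetry finishes the proof. ∎

### 2.3. Gluing

Let $H=\ker h\subset U$ be a hyperplane and $Z'\subset H$ a configuration. Let $Y$ consist of $n$ independent vectors on which $h=1$. Write
$$H'=\langle Y\rangle=\ker h',\qquad \Pi=H\cap H',\qquad Z=Z'\cup Y.$$
Each quadric in $Q_{Z'}\subset S^2H^*$ extends to a quadric vanishing on $Y$, uniquely modulo $hh'$. Hence $Z$ is a configuration and $Q_Z/\langle hh'\rangle=Q_{Z'}$.

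Call $(Z',Y)$ **good** if there is no nonzero relation
$$\sum_{p\in Z}g_p\otimes p=0\quad\text{in }Q_{Z'}\otimes U\tag{3}$$
in which $g_p\in G_p(Z')$ for $p\in Z'$, and $g_p$ satisfies (2) for $p\in Y$.

Goodness is open, and it implies that $Z'$ is free. All choices of $Y$ are equivalent under automorphisms of $U$ preserving $h$. So if a good pair exists, then $(Z',Y)$ is good for any fixed $Y$ and general $Z'$.

For general $Z'$, the quadric $hh'$ is nonsingular at every point of $Z$. Restriction to $H$ is then injective on each $G_p(Z)$. Therefore *the existence of a good pair implies the existence of a free configuration of the same total size.*

**Proposition 2.3 (the case $q=n+1$).** *For $n\ge2$ there is a free configuration of $\binom{n+1}2$ vectors.*

*Proof.* For $n=2$, take a basis. For $n\ge3$, let $Z'\subset H$ consist of $\binom n2$ general vectors. It is free by induction. By Proposition 2.1 and Lemma 2.2(a), $Q_{Z'}$ restricts isomorphically to a $Y$-regular space on $\Pi$.

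Applying $h$ to (3) gives $\sum_{p\in Y}g_p=0$. By regularity, $g_p=0$ for $p\in Y$. The other $g_p$ vanish because $Z'$ is free. So $(Z',Y)$ is good. ∎

**Proposition 2.4 (the case $q=n+2$).** *For $n\ge4$ there is a good pair with $|Z'|=\binom n2-1$. Hence there is a free configuration of $\binom{n+1}2-1$ vectors.*

*Proof.* **The case $n=4$.** Write $U=\Pi\oplus\Bbbk e'\oplus\Bbbk e$, where $\Pi=\Bbbk^3$ has coordinates $x_1,x_2,x_3$ and the standard dot product. Let $h',h$ be the coefficients of $e',e$. Take
$$Z'=\{e'\}\cup\{e'+b:\ b\in\{\pm1\}^3,\ b_1b_2b_3=1\},\qquad Y=\{e+a_i:0\le i\le3\}.$$
Here $a_0=0$, and $a_1,a_2,a_3$ is a basis of $\Pi$ for which $a_1\cdot a_2$, $a_1\cdot a_3$, $a_2\cdot a_3$ are distinct.

Below, $\{i,j,k\}=\{1,2,3\}$. The five points of $Z'$ are in general linear position. The space $Q_{Z'}$ is spanned by the $x_i^2-x_j^2$ and the $x_ix_j-x_kh'$, so it restricts injectively to $\Pi$. Each $G_p(Z')$ is a pencil. For $p=e'$ and $p=e'+b$ respectively, it consists of the quadrics
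$$\sum_k d_kx_k^2\qquad\text{and}\qquad\sum_kd_k\bigl(x_k^2+b_k(x_ix_j-x_kh')\bigr),\qquad\text{with }\sum_kd_k=0.$$

Consider a relation (3). Let $d_k(b)$ be the coefficients of $g_{e'+b}$, and put $g_i=g_{e+a_i}|_\Pi$. The $e'$- and $e$-components of (3) give
$$\sum_bd_k(b)b_k=0\quad(k=1,2,3),\qquad g_0+g_1+g_2+g_3=0.\tag{4}$$

Apply $g\otimes a\mapsto g|_\Pi(x)\,(a\cdot x)$ to the $\Pi$-component of (3). We have
$$(x_k^2+b_kx_ix_j)(b\cdot x)=C_b+b_kx_k(x_k^2-x_i^2-x_j^2),$$
where $C_b=x_1x_2x_3+\sum_lb_lx_l(x\cdot x-x_l^2)$ does not depend on $k$. By (4) and $\sum_kd_k(b)=0$, the total contribution of $Z'$ is zero. Therefore
$$\sum_{i=1}^3g_i(x)\,(a_i\cdot x)=0.\tag{5}$$

By (2), $g_0(a_1)=g_1(a_1)=0$, so $g_3(a_1)=-g_2(a_1)$. Evaluating (5) at $a_1$ gives $g_2(a_1)\,(a_2-a_3)\cdot a_1=0$, so $g_2(a_1)=0$. By symmetry, every $g_i$ vanishes at $a_1,a_2,a_3$.

In coordinates $x=\sum t_ia_i$, condition (2) now gives $g_k=c_kt_it_j$. Restricting (5) to $t_k=0$ gives $c_k=0$, since $a_k\cdot x$ is not identically zero on that plane. Thus $g_p=0$ for all $p\in Y$.

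The vectors of $Z'$ satisfy a unique linear relation, and all its coefficients are nonzero. So the remaining $g_p$ are nonzero scalar multiples of a single quadric. That quadric is singular at all five points, hence is zero.

**From $n$ to $n+1$.** Fix $U,H,Y$. Let $U^+=U\oplus\Bbbk$, with last coordinate $h^+$. Apply Lemma 2.2(b) with $d=n$, and identify the basis appearing there with the basis $Y$ of $H'$. We obtain a set $Y^+$ of $n+1$ independent vectors with $h^+=1$ and $\langle Y^+\rangle\cap U=H'$, such that some $(n+1)$-dimensional space of quadrics on $H'$ vanishing on $Y$ is $Y^+$-regular. A general such space is then $Y^+$-regular too.

Choose $Z'$ general. Then $(Z',Y)$ is good and $Z'$ is free. By Proposition 2.1, $Q_{Z'}|_\Pi$ is a general $(n+1)$-dimensional space of quadrics on $\Pi$. Hence $Q_Z|_{H'}$ is a general $(n+1)$-dimensional space of quadrics vanishing on $Y$, and it is $Y^+$-regular. The kernel of $Q_Z\to Q_Z|_{H'}$ is $\langle hh'\rangle$.

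We claim that $(Z,Y^+)$ is good. Consider a relation of type (3),
$$\sum_{p\in Z}g_p\otimes p+\sum_{p\in Y^+}g_p\otimes p=0\quad\text{in }Q_Z\otimes U^+.$$
Applying $h^+$ gives $\sum_{p\in Y^+}g_p=0$. By regularity, $g_p\in\langle hh'\rangle$ for every $p\in Y^+$.

Reducing modulo $hh'$ leaves a relation (3) for the good pair $(Z',Y)$. So $g_p\in\langle hh'\rangle$ for $p\in Z$ as well. Since $hh'$ is nonsingular at these points, $g_p=0$ for $p\in Z$. Finally, $Y^+$ is independent, so all the $g_p$ vanish. ∎

### 2.4. Proofs of Theorem A and Corollary C

*Proof of Theorem A.* The case $r\le2$ is known. If $r\ge3$ and $q\le n+2$, smoothability follows from §2.1 and Propositions 2.3 and 2.4. For $n\le5$, the only other pairs are $(4,3)$ and $(5,3),\dots,(5,7)$, which are settled in [IE] and [Z].

For $n\ge6$ and $3\le r\le\binom n2-3$ we use Iarrobino's dimension count [I]:
$$\dim\mathcal V_{n,r}-n(1+n+r)=r\left(\tbinom n2-r\right)-n^2\ge3\left(\tbinom n2-3\right)-n^2=\frac{(n-6)(n+3)}2\ge0 .$$
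The smoothable component has dimension $n(1+n+r)$, and its general member is reduced. So it cannot contain $\mathcal V_{n,r}$. ∎

*Proof of Corollary C.* Theorem A gives nonsmoothability. For completeness we prove Shafarevich's assertion that $\mathcal V_{n,r}$ is not a component.

The inequality $r>(n^2-1)/3$ is equivalent to $nq<\binom{n+2}3$. So every $Q$ annihilates a nonzero cubic $F$ in the dual polynomial ring. Since $r>n$, we can write $Q^\perp=L\oplus\langle w\rangle$ in degree two, with $L$ containing the first partials of $F$.

The span of $L$, $w+tF$ and all polynomials of degree $\le1$ is closed under differentiation and has constant dimension. Its annihilator defines a flat deformation of $A_Q$ whose fibres for $t\ne0$ have $\mathfrak m^3\ne0$. Hence every point of $\mathcal V_{n,r}$ is a limit of points outside it. ∎

## 3. Components

We construct two spaces of quadrics $Q\subset P$ such that *every* intermediate space gives a smooth point of the Hilbert scheme.

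### 3.1. The construction

Under the hypothesis of Theorem B, $n=3m+2s$ with $m\ge5$. Write $V=\bigoplus V_i$, with $m$ *large* blocks of dimension $b_i=3$ and $s$ *small* blocks of dimension $b_i=2$. Put $E=\bigoplus S^2V_i$.

Let $\Omega$ be the irreducible variety of the following data:

* a subspace $Q_0\subset E$ of dimension $n+3$;
* for each unordered pair $i\ne j$, a flag $Q_{ij}\subset P_{ij}\subset V_iV_j$ with
$$\dim Q_{ij}=\operatorname{codim}P_{ij}=\min(b_i,b_j).$$

Set $Q=Q_0\oplus\bigoplus Q_{ij}$ and $P=E\oplus\bigoplus P_{ij}$. Their codimensions in $S^2V$ are
$$\begin{aligned}\operatorname{codim}Q&=(3m+s-3)+6\tbinom m2+4ms+2\tbinom s2=\rho(n),\\ \operatorname{codim}P&=3\tbinom m2+2ms+2\tbinom s2\le\tfrac{(n-1)(n-2)}6+2.\end{aligned}\tag{6}$$

Let $\mu:V\otimes Q\to S^3V$ be multiplication. Call a linear map $\varphi:Q\to V$ **admissible** if $\sum v_t\varphi(g_t)\in P$ for every syzygy $\sum v_t\otimes g_t\in\ker\mu$. The partial derivatives $\partial_u$, $u\in V^*$, are admissible.

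**Proposition 3.1.** *At a general point of $\Omega$:*

1. *$\mu$ is surjective;*
2. *every admissible map is a partial derivative;*
3. *no nonzero $v\in V$ satisfies $vV\subset P$.*

*Proof of Theorem B, assuming Proposition 3.1.* By (6) and Shafarevich's range (1), we may assume that $\operatorname{codim}P\le r\le\operatorname{codim}Q$. Choose $Q\subset Q'\subset P$ of codimension $r$. By part 1, the ideal $I=(Q')$ contains $\mathfrak m^3$.

The tangent space $\operatorname{Hom}_S(I,S/I)$ is concentrated in degrees $0,-1,-2$. Its degree $0$ part has dimension at most $qr$.

Let $\psi$ have degree $-1$. Then $\psi|_Q$ is admissible, so after subtracting some $\partial_u$ we have $\psi(Q)=0$. Hence $\psi$ vanishes on $VQ=S^3V$. For $g\in Q'$ this gives $V\psi(g)\subset Q'\subset P$, so $\psi(g)=0$ by part 3. The degree $-1$ part therefore consists of the $\partial_u$.

Suppose $\psi\ne0$ has degree $-2$. The maps $v\psi$, $v\in V$, form an $n$-dimensional space, so they exhaust the degree $-1$ part. Then all $\partial_u$ vanish on the nonzero space $\ker(\psi|_{Q'})$, which is impossible.

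The tangent space thus has dimension at most $n+qr=\dim\mathcal V_{n,r}$. So $[I]$ is a smooth point, and $\mathcal V_{n,r}$ is the unique component through it. ∎

### 3.2. Preliminaries to Proposition 3.1

Grade $S$ by $(\mathbb Z/2)^{m+s}$, giving $V_i$ degree $e_i$. The spaces $Q$ and $P$ are graded, so each assertion can be checked degree by degree.

For part 3 we may assume $v\in V_k$. Fix a nonzero vector $y$ in a large block $V_j$, $j\ne k$. A general $P_{jk}$ has codimension $b_k$ and meets $yV_k$ trivially. This proves part 3.

The degrees occurring in $S^3V$ and in $\operatorname{Hom}(Q,V)$ are the $e_k$ and the $e_i+e_j+e_k$ with $i,j,k$ distinct. The degree $e_j$ part of $\mu$ is
$$\mu_j:\ (V_j\otimes Q_0)\oplus\bigoplus_{i\ne j}(V_i\otimes Q_{ij})\longrightarrow V_jE .$$

We use the following **specialization principle**. Fix a degree and a set $J$ of indices. On the open subset of $\Omega$ where the $\mu_j$, $j\in J$, are surjective, their kernels are vector bundles. So on that subset, the dimension of the space of maps of the given degree that satisfy the conditions imposed by these kernels is upper semicontinuous. It suffices to bound this dimension at one point of the subset. Since $\Omega$ is irreducible, we may use different points for different degrees.

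Fix a basis $x_{ia}$ of each $V_i$, and put
$$N_i=\langle x_{i1}^2,\dots,x_{ib_i}^2\rangle,\qquad h_i=\sum_{a<b}x_{ia}x_{ib}.$$
For $w\in V_i$, let $|w|$ be the sum of its coordinates. If $V_i$ is small, then $V_iN_i=S^3V_i$. If $V_i$ is large, then $S^3V_i/V_iN_i\cong\Bbbk$, and $wh_i$ has class $|w|$.

Say that $Q_{ij}$ is **full at $i$** if $V_jN_i+V_iQ_{ij}=V_j\,S^2V_i$. This is an open condition, and it holds in the following cases.

* **(F1)** $V_i$ is large and $Q_{ij}=\langle v_at_a\rangle_a$, where $(t_a)$ is a basis of $V_j$ and each $v_a\in V_i$ has all coordinates nonzero. Indeed, the determinant of multiplication $v_a:V_i\to S^2V_i/N_i$ is $\pm2$ times the product of the coordinates.
* **(F2)** $V_i$ is small, and the coefficients $u,u'$ of the elements $x_{i1}u+x_{i2}u'\in Q_{ij}$ span $V_j$.

In particular, a general $Q_{ij}$ is full at both $i$ and $j$.

### 3.3. The degrees $e_i+e_j+e_k$

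**Surjectivity.** Call the three blocks $V_1,V_2,V_3$, with bases $x_a$ of $V_1$ and $y_a$ of $V_2$. We can order them so that $b_1=b_2$. Take $Q_{12}=\langle x_ay_a\rangle_a$.

Suppose $b_1=b_2=3$. Choose $A,B\in\operatorname{End}V_3$ with $AB-BA$ invertible, for example a diagonal matrix with distinct entries and a cyclic permutation matrix. Take
$$Q_{13}=\{x_1Au+x_2u+x_3u\},\qquad Q_{23}=\{y_1u+y_2Bu+y_3u\}\qquad(u\in V_3).$$
The cokernel of $\mu$ in this degree is spanned by the classes $[ab;u]$ of $x_ay_bu$, $a\ne b$. They satisfy
$$\begin{gathered}{}[13;u]=-[12;Bu],\qquad[23;u]=-[13;Au],\qquad[21;u]=-[23;u],\\ [32;u]=-[12;Au],\qquad[31;u]=-[32;Bu],\qquad[21;u]+[31;u]=0.\end{gathered}$$
The first five relations express every class through the classes $[12;\cdot\,]$. The sixth becomes $[12;(AB-BA)u]=0$. So the cokernel is zero.

Suppose $b_1=b_2=2$. Modulo $Q_{12}V_3$, the target is $x_1y_2V_3\oplus x_2y_1V_3$. For general $Q_{13},Q_{23}$, the spaces $y_2Q_{13}$ and $x_1Q_{23}$ supply four general vectors of the first summand, so they span it. The second summand is symmetric.

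**Admissible maps.** Let $J=\{i,j,k\}$. Take $Q_0=\bigoplus_lN_l\oplus\langle h_i,h_j,h_k\rangle$ and general flags. The maps $\mu_l$, $l\in J$, are surjective.

A map $\varphi$ of degree $e_i+e_j+e_k$ vanishes on $Q_0$. It consists of a component $Q_{ij}\to V_k$ and the two analogous components, so by symmetry it suffices to treat the first. The syzygies in $\ker\mu_j$ force $z\otimes g\mapsto z\varphi(g)$ to send
$$K=\ker\bigl(V_i\otimes Q_{ij}\to V_j\otimes S^2V_i/(N_i+\langle h_i\rangle)\bigr)$$
into $P_{ik}$. We show that this implies $\varphi(Q_{ij})=0$ for general $Q_{ij}$ and $P_{ik}$. After interchanging $i$ and $j$, there are two cases.

If $V_i$ is large, specialize to $Q_{ij}=vV_j$ with $v=x_{i1}+x_{i2}+x_{i3}$. The map defining $K$ remains surjective by (F1), so semicontinuity applies. There is $z\ne0$ in $V_i$ with $zv\in N_i+\langle h_i\rangle$. Then $z\varphi(Q_{ij})\subset P_{ik}$, whereas a general $P_{ik}$ meets $zV_k$ trivially.

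If $V_i$ and $V_j$ are both small, then $K=V_i\otimes Q_{ij}$, so $V_i\varphi(Q_{ij})\subset P_{ik}$. The space $P_{ik}$ is defined by two general $2\times3$ matrices, and these have no common kernel in $V_k$.

Hence at a general point of $\Omega$ there is no nonzero admissible map of this degree.

### 3.4. The degree $e_k$: a special point

Fix $k$. We construct a point of $\Omega$ at which all $\mu_j$, $j\ne k$, are surjective, and at which their syzygies force every map of degree $e_k$ to be some $\partial_u$ with $u\in V_k^*$.

This will finish the proof of Proposition 3.1. Letting $k$ vary completes part 1. At a general point, the $\partial_u|_Q$ with $u\in V_k^*$ form a space of dimension exactly $b_k$, because $VQ=S^3V$. So the specialization principle completes part 2.

Renumber the large blocks other than $V_k$ as $V_1,\dots,V_\ell$. Then $\ell\ge4$, and we read these indices modulo $\ell$. In each such block, omitting the block index, use the two further bases
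$$\begin{aligned}&w_1=x_1-x_3,&&w_2=x_2-x_3,&&w_3=x_3,\\&y_1=x_1+x_2-2x_3,&&y_2=x_1-2x_2+x_3,&&y_3=x_1+x_2+x_3.\end{aligned}$$

**The space $Q_0$.** We define a space $G$, a surjection $\pi:G\to S^2V_k$, and two linear forms $\delta,\delta'$ on $G$.

* If $V_k=\langle\xi,\eta,\zeta\rangle$ is large, let $G=S^2V_k$ and $\pi=\mathrm{id}$. Let $\delta,\delta'$ be the coefficients of $\xi^2,\eta^2$.
* If $V_k$ is small, let $G=S^2V_k\oplus\Bbbk^2$, with $\pi$ the projection. Let $\delta,\delta'$ be the coordinates on $\Bbbk^2$.

Choose $\delta_1,\dots,\delta_\ell\in\langle\delta,\delta'\rangle$ with $\delta_1=\delta_3=\delta$ and $\delta_2=\delta_4=\delta'$, such that cyclically consecutive forms are independent. Put
$$\iota(g)=\pi(g)+\sum_{j=1}^\ell\delta_j(g)h_{j+1},\qquad Q_0=\iota(G)\oplus\bigoplus_{i\ne k}N_i .$$
Then $\dim Q_0=n+3$.

**The spaces $Q_{ij}$ with $i,j\ne k$.** For $1\le j\le\ell$, put
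$$Q_{j,j+1}=\langle y_{ja}\,x_{j+1,a}:a=1,2,3\rangle .$$
This is full at $j$ by (F1).

For a small block $i\ne k$ and $j\in\{1,2\}$, take $Q_{ij}$ general subject to containing $xy_{j1}$, where $x$ is the $j$-th basis vector of $V_i$. Let $x'$ be the other basis vector. The examples $\langle xy_{j1},x'y_{j2}\rangle$ and $\langle xy_{j1},xy_{j2}+x'y_{j3}\rangle$ show that this $Q_{ij}$ is full at $j$ and at $i$.

**The spaces $Q_{jk}$ with $1\le j\le\ell$.** Put
$$Q_{jk}=\langle v_{ja}w_{ja}:1\le a\le b_k\rangle,$$
where $(v_{ja})_a$ is a basis of $V_k$. These bases are general, except that for large $V_k$ we prescribe the following vectors.

| $j$ | $v_{j1}$ | $v_{j2}$ | $T_{j1}=T_{j2}$ |
|---|---|---|---|
| 1 | $\xi$ | $\xi+\eta$ | $\langle\eta,\zeta\rangle$ |
| 2 | $\eta$ | $\xi+\eta$ | $\langle\xi,\zeta\rangle$ |
| 3 | $\xi-\eta$ | $\xi+\zeta$ | $\langle\eta,\zeta\rangle$ |
| 4 | $\xi-\eta$ | $\eta+\zeta$ | $\langle\xi,\zeta\rangle$ |

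Here, for $1\le j\le\ell$ and $a=1,2$, we write
$$T_{ja}=\{z\in V_k:\delta_j(v_{ja}z)=0\}.$$
This space is two-dimensional whether $V_k$ is large or small.

**The remaining data.** All other $Q_{ij}$ are general. Every $P_{ij}$ is general subject to containing $Q_{ij}$.

From now on we drop the index $j$ from $v,w,y,T$ when it is clear.

**Lemma 3.2.** *For $1\le j\le\ell$:*

*(a) $y_aV_k\cap P_{jk}=0$ for all $a$, and $w_aV_k\cap P_{jk}=\langle v_aw_a\rangle$ for $a=1,2$. If $V_k$ is large, then $\zeta V_j\cap P_{jk}=0$.*

*(b) If $a\in\{1,2\}$, $\beta\in V_j$ and $T_a\beta\subset P_{jk}+w_aV_k$, then $\beta\in\langle w_a\rangle$.*

*Proof.* (a) The only rank one tensors in $Q_{jk}$ are the multiples of the $v_aw_a$. So the assertions hold with $Q_{jk}$ in place of $P_{jk}$. Each subspace being intersected has dimension $b_k=\operatorname{codim}P_{jk}$, so the intersections do not grow for general $P_{jk}\supset Q_{jk}$.

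(b) Take $a=1$; the other case is the same. The space $P_{jk}+w_1V_k$ is a general hyperplane containing $Q_{jk}+w_1V_k$. Let $\omega$ be the bilinear form on $V_k\times V_j$ defining it. Then $\omega(\cdot,w_1)=0$. The forms $\omega(\cdot,w_2)$ and $\omega(\cdot,w_3)$ are general subject to vanishing at $v_2$ and $v_3$ respectively, with no second condition if $V_k$ is small. As the $v_a$ are independent, these two forms are independent on the fixed plane $T_1$. ∎

**Lemma 3.3.** *The map $\mu_j$ is surjective for every $j\ne k$.*

*Proof.* Put $E'=\bigoplus_{i\ne k}S^2V_i$ and
$$M_j=V_j\sum_{i\ne k}N_i+\sum_{i\ne j,k}V_iQ_{ij}\ \subset\ V_jE'.$$
The image of $\mu_j$ contains $M_j$. Since $\pi$ is surjective, it suffices to show that the image contains $V_jE'$. If $V_j$ is small, fullness gives $M_j=V_jE'$.

Let $1\le j\le\ell$. Only the summands $V_j\,S^2V_{j+1}$ and $S^3V_j$ contribute to $V_jE'/M_j$. The first contributes
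$$\bigoplus_a y_a\otimes S^2V_{j+1}/(N_{j+1}+x_{j+1,a}V_{j+1}),$$
and each of these three quotients is a line spanned by $h_{j+1}$. Thus $V_jE'/M_j\cong V_j\oplus\Bbbk$, in such a way that
$$w\,\bigl(\iota(g)-\pi(g)\bigr)\longmapsto\bigl(\delta_j(g)\,w,\ \delta_{j-1}(g)\,|w|\bigr)\qquad(w\in V_j,\ g\in G).\tag{7}$$

If $V_k$ is small, the elements $w\,\iota(g)$ with $g\in\Bbbk^2$ span this quotient.

If $V_k$ is large, the image of $\mu_j$ contains the elements
$$w_a\,\iota(v_az)-z\,(v_aw_a)=w_a\,(\iota-\pi)(v_az)\qquad(z\in V_k).\tag{8}$$
For $a=1,2$, their classes span $\langle w_a\rangle\oplus0$. For $a=3$ they span $\langle w_3\rangle\oplus\Bbbk$, because $\delta,\delta'$ are independent on $v_3V_k$. ∎

### 3.5. The degree $e_k$: solving the equations

At the point just constructed, let $\varphi$ have degree $e_k$ and satisfy the conditions imposed by $\ker\mu_j$ for all $j\ne k$. It maps $Q_0$ to $V_k$ and $Q_{jk}$ to $V_j$. It vanishes on $Q_{ij}$ when $i,j\ne k$. Put $\alpha=\varphi\circ\iota:G\to V_k$.

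**Step 1: $\varphi(N_i)=0$ for $i\ne k$.** Let $x$ be one of the basis vectors $x_{ib}$. By construction, $xy_{ja}\in Q_{ij}$ for some $j\in\{1,\dots,\ell\}$ and some $a$. The syzygy $y_{ja}\otimes x^2-x\otimes xy_{ja}$ gives $y_{ja}\varphi(x^2)\in P_{jk}$. By Lemma 3.2(a), $\varphi(x^2)=0$.

In particular, $\varphi$ vanishes on all the quadrics used to define the spaces $M_j$.

**Step 2: equations for $\alpha$.** Let $1\le j\le\ell$, $a\in\{1,2\}$ and $z\in T_a$. Since $|w_a|=0$, formula (7) shows that the element (8) lies in $M_j$, whether $V_k$ is large or small. The resulting syzygy gives
$$w_a\,\alpha(v_az)-z\,\varphi(v_aw_a)\in P_{jk}.$$
By Lemma 3.2(b) and then (a), there is a scalar $t=t_{ja}$ such that
$$\varphi(v_aw_a)=t\,w_a,\qquad \alpha(v_az)\equiv tz\pmod{v_a}\quad\text{for all }z\in T_a.\tag{9}$$
Steps 1 and 2 apply equally to $\varphi-\partial_u$ for any $u\in V_k^*$.

**Step 3: after subtracting some $\partial_u$, we have $\alpha=0$.**

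*Suppose $V_k$ is large.* We apply (9) to the eight vectors in the table.

The vector $\xi$ gives $\alpha(\xi\eta)=t\eta+c\xi$ and $\alpha(\xi\zeta)=t\zeta+c'\xi$. Subtracting $t\partial_\xi+c\partial_\eta+c'\partial_\zeta$, we may assume that $\alpha(\xi\eta)=\alpha(\xi\zeta)=0$.

For the vector $\eta$, taking $z=\xi$ shows that its scalar $t$ is zero. Hence $\alpha(\eta\zeta)\in\langle\eta\rangle$. The vector $\xi+\eta$ with $z=\zeta$ gives $\alpha(\eta\zeta)\in\langle\zeta,\xi+\eta\rangle$. So $\alpha(\eta\zeta)=0$.

For the four entries $\xi\pm\eta$, taking $z=\zeta$ now gives $t=0$. Taking $z=\eta$ in rows 1 and 3, and $z=\xi$ in rows 2 and 4, we get
$$\alpha(\eta^2),\ \alpha(\xi^2)\in\langle\xi+\eta\rangle\cap\langle\xi-\eta\rangle=0.$$

For $\xi+\zeta$ and $\eta+\zeta$, taking $z=\eta$ and $z=\xi$ respectively gives $t=0$. Taking $z=\zeta$ then gives $\alpha(\zeta^2)\in\langle\xi+\zeta\rangle\cap\langle\eta+\zeta\rangle=0$.

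*Suppose $V_k$ is small.* Then $T_a=V_k$, and (9) gives $\alpha(v^2)\in\langle v\rangle$ for at least four pairwise independent vectors $v$. So the binary cubic $v\wedge\alpha(v^2)$ vanishes identically. Hence $\alpha(v^2)=2u(v)v$ for some $u\in V_k^*$. Subtracting $\partial_u$ gives $\alpha(S^2V_k)=0$.

If $g\in\Bbbk^2\subset G$ and $\delta_j(g)=0$, then $y_1\iota(g)\in M_j$ by (7), since $|y_1|=0$. Hence $y_1\alpha(g)\in P_{jk}$, and $\alpha(g)=0$ by Lemma 3.2(a). Taking $j=1,2$ gives $\alpha(\Bbbk^2)=0$.

**Step 4: $\varphi(Q_{jk})=0$ for all $j\ne k$.** We now have $\varphi(Q_0)=0$.

Let $1\le j\le\ell$. Since $T_a$ is a plane, (9) forces $t_{ja}=0$. So $\varphi(v_aw_a)=0$ for $a=1,2$. If $V_k$ is large, both $\delta$ and $\delta'$ vanish on $v_3\zeta$, so the element (8) with $a=3$ and $z=\zeta$ lies in $M_j$. This gives $\zeta\varphi(v_3w_3)\in P_{jk}$. By Lemma 3.2(a), $\varphi(v_3w_3)=0$.

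Finally, let $V_j$ be small, and fix a basis vector $z$ of $V_k$. For $g\in Q_{jk}$ we have
$$zg\in V_j\,S^2V_k\subset V_j\,\iota(G)+M_j,$$
so $z\varphi(g)\in P_{jk}$. Here $P_{jk}$ is general of codimension $2$, so it meets $zV_j$ trivially. Hence $\varphi(g)=0$.

Thus the original $\varphi$ is a partial derivative. This proves Proposition 3.1 and Theorem B. ∎
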